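\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\divo}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\essinf}{\operatorname*{ess\,inf}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\SW}{W^{\rm sl}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof for the crystalline level set flow]{A short proof of the well-posedness of the level set crystalline mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Giga and Po\v{z}\'ar that a bounded crystal has a unique global level set flow under a law $V=f(\mathbf n,\kappa_\gamma)$, and that flows with smooth anisotropies converge to it. The notion of viscosity solution is theirs, and the proof works in every dimension. The comparison principle is obtained from a single faceted test function, and the stability from an integration by parts.
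\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A crystal with a piecewise linear surface energy density develops flat facets, and the speed of a facet depends on its entire shape. This nonlocal motion, the crystalline mean curvature flow, goes back to Angenent and Gurtin \cite{AG89} and to Taylor \cite{T91}. In three dimensions facets may break \cite{BNP99}, and well-posedness for general initial shapes remained open until the works of Giga and Po\v{z}\'ar \cite{GP16} and of Chambolle, Morini and Ponsiglione \cite{CMP17}. The purpose of this paper is to give a short proof of the main theorem of \cite{GP16}.

Let $n\ge2$. An \emph{anisotropy} is a convex, positively one-homogeneous function $\gamma$ on $\R^n$ that is positive away from the origin. It need not be even. We call it \emph{crystalline} if it is a maximum of finitely many linear functions, and \emph{smooth} if it is $C^2$ away from the origin. We consider the law
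\begin{equation}\label{law}
V=f(\mathbf n,\kappa_\gamma)\qquad\text{on }\Gamma_t,
\end{equation}
where $\mathbf n$ is the outer unit normal of $\Gamma_t$, $V$ is the normal velocity, and formally $\kappa_\gamma=-\divo_{\Gamma_t}\nabla\gamma(\mathbf n)$. Throughout the paper, $f\in C(S^{n-1}\times\R)$ is nondecreasing in the second variable and satisfies $|f(\nu,\lambda)|\le C(1+|\lambda|)$.

If every superlevel set of a function $u$ moves by \eqref{law}, then formally
\begin{equation}\label{P}
u_t+F\bigl(\nabla u,\divo\partial W(\nabla u)\bigr)=0,
\end{equation}
where
\[
W(p):=\gamma(-p),\qquad F(p,\lambda):=-|p|\,f(-p/|p|,\lambda),\qquad F(0,\lambda):=0.
\]
The function $F$ is continuous, and it is nonincreasing in $\lambda$. For crystalline $\gamma$ we understand \eqref{P} in the viscosity sense of \cite{GP16}, recalled in Definition~\ref{def:visc}. As there, we work with functions that are \emph{constant at infinity}. This means that they equal a constant outside a ball, which may be chosen uniformly on bounded time intervals. A \emph{level set function} of a bounded open set $D_0$ is a continuous function $u_0$, constant at infinity, with $\{u_0>0\}=D_0$ and $\{u_0=0\}=\partial D_0$. A truncated signed distance is an example.

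\begin{theorem}[Unique existence]\label{th:main}
Let $\gamma$ be crystalline. For every $u_0\in C(\R^n)$ that is constant at infinity, \eqref{P} has exactly one viscosity solution $u\in C(\R^n\times[0,\infty))$ that is constant at infinity and has initial data $u_0$. If $u_0$ is a level set function of a bounded open set $D_0$, then the sets
\[
\Gamma_t:=\{u(\cdot,t)=0\},\qquad D_t:=\{u(\cdot,t)>0\}
\]
do not depend on the choice of $u_0$. Thus \eqref{law} has a unique global level set flow starting from $\Gamma_0=\partial D_0$.
\end{theorem}

\begin{theorem}[Convergence]\label{th:conv}
Let $\gamma$, $u_0$ and $u$ be as above, and let $\gamma_m$ be smooth anisotropies converging to $\gamma$ uniformly on $S^{n-1}$. Suppose that $u_{0,m}\in C(\R^n)$ converge uniformly to $u_0$ and agree with $u_0$ outside a fixed ball. Then the solutions $u_m$ of \eqref{P} with $W_m(p)=\gamma_m(-p)$ and initial data $u_{0,m}$ converge to $u$ uniformly on $\R^n\times[0,T]$ for every $T>0$.
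\end{theorem}

For $n=3$ these are Theorems~1.1 and~1.2 of \cite{GP16}. The statements are not new in any dimension; the contribution is the proof.

The level set method for smooth anisotropies is due to Chen, Giga and Goto \cite{CGG} and, for the mean curvature flow, to Evans and Spruck \cite{ES}. Planar crystalline flows were treated by M.-H.~Giga and Y.~Giga \cite{GG01}. Giga and Po\v{z}\'ar extended their theorem to all dimensions, without the growth condition on $f$, in \cite{GP18}, and added a nonuniform driving force in \cite{GP20}; see also the survey \cite{GP22}. The paper \cite{GP18} simplifies the construction of facets and keeps the rest of the argument of \cite{GP16}. The distributional theory of \cite{CMP17,CMNP19a,CMNP19b}, recently combined with elliptic regularization in \cite{ADMS}, allows general norms as anisotropies. It requires a speed that is affine in the curvature, and so it does not give Theorem~\ref{th:main}.

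\subsection*{The method and the contribution of this paper}
As in \cite{GP16}, we prove a comparison principle and then pass to the limit in smooth flows. Three observations shorten this program.

First, we double the variables with a shift parameter $\zeta$, a device of \cite{GG98} that is also used in \cite{GGP14,GP16}. The maximal value $M(\zeta)$ is semiconvex. At a point of differentiability where $\dim\partial W(\nabla M)$ is least, $M$ is automatically flat in the directions of $\partial W(\nabla M)$. This replaces the stratification of gradient space, the Baire category argument and the constancy lemma of \cite{GP16}.

Second, one faceted function can test both the subsolution and the supersolution, so no comparison principle for the crystalline curvature is needed. We obtain this function by solving one resolvent problem and flattening the solution near zero. That total variation regularization produces admissible facets was discovered in \cite{GP18}, using the gradient flow, barriers and a gluing construction.

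Third, near a contact set the gradient and the time derivative of a sup-convolution are almost constant. Whatever $f$ is, the smooth equation then reduces to an inequality $\divo\nabla W_m(\nabla U_m)\ge c$ in divergence form. This inequality passes to the weak limit and is compared with the test function by integrating by parts. We therefore need no subdifferential calculus in $BV$, no Mosco convergence, no elliptic regularity and no second regularization of the smooth flows.

Several ingredients of the third step are borrowed. Perturbing a faceted test function by a resolvent is an idea of \cite{GGP14}. The passage from viscosity to distributional inequalities through semiconvexity follows \cite{I95,JJ12}. Weak limits of Cahn--Hoffman fields and comparison by integration by parts are used in \cite{CMP17,CMNP19b}.

Apart from basic analysis, we rely only on the classical theory for smooth anisotropies, stated in Section~\ref{sec:smooth}, and on two facts about a semiconvex function. It is differentiable almost everywhere, and its gradient is continuous on the set where it exists \cite[Theorem~25.5]{R70}. It also has a second order Taylor expansion almost everywhere, and the first and second derivatives of its mollifications converge almost everywhere to the coefficients of that expansion (Alexandrov's theorem, \cite[Section~6.4]{EG}).

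\subsection*{Outline}
Section~\ref{sec:curv} defines the crystalline curvature and computes it from a resolvent problem. Section~\ref{sec:visc} recalls the notion of solution. The comparison principle is proved in Section~\ref{sec:comp} and the stability in Section~\ref{sec:stab}. The two theorems follow in Section~\ref{sec:wp}.

\section{Crystalline curvature}\label{sec:curv}

In this section $\sigma:\R^k\to\R$ is convex and positively one-homogeneous. Then $\sigma(q)=\max_{\xi\in\partial\sigma(0)}\xi\cdot q$, and $\partial\sigma(q)$ is the set of maximizers.

\subsection{Cahn--Hoffman vector fields}
For a Lipschitz function $\psi$ on an open set $G\subset\R^k$, let
\[
CH(\psi;G):=\{z\in L^\infty(G;\R^k): z\in\partial\sigma(\nabla\psi)\text{ a.e.},\ \divo z\in L^2(G)\}.
\]
If $\theta$ is nondecreasing and piecewise linear, then $\nabla(\theta\circ\psi)$ is almost everywhere a nonnegative multiple of $\nabla\psi$. Hence
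\begin{equation}\label{relabel}
CH(\psi;G)\subset CH(\theta\circ\psi;G),
\end{equation}
with equality if $\theta$ is strictly increasing.

\begin{definition}[\cite{GP16}]\label{def:adm}
A Lipschitz function $\psi$ on $\R^k$ with a fixed nonzero sign outside some ball is \emph{admissible} if $CH(\psi;G)\ne\emptyset$ for some open set $G$ containing its \emph{facet} $A:=\{\psi=0\}$. Its \emph{crystalline curvature} $\Lambda[\psi]\in L^2(A)$ is the restriction to $A$ of $\divo z$, where $z$ minimizes $\|\divo z\|_{L^2(G)}$ in $CH(\psi;G)$.
\end{definition}

By weak-$*$ compactness, $\divo CH(\psi;G)$ is a closed convex subset of $L^2(G)$, so the minimal divergence exists and is unique. Lemma~\ref{le:lambda} will show that $\Lambda[\psi]$ does not depend on $G$.

A bounded vector field whose divergence is a measure can be integrated by parts against compactly supported Lipschitz functions, as one sees by mollifying the function. We use this freely. The next lemma is the closure argument of \cite{CMP17,CMNP19b}.

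\begin{lemma}\label{le:closed}
Let $\sigma_j$ be convex functions converging locally uniformly to $\sigma$. Let $\psi_j\to\psi$ uniformly on $G$, with uniformly bounded gradients, and let $z_j\in\partial\sigma_j(\nabla\psi_j)$ a.e. Suppose that the distributions $\divo z_j$ are bounded in $L^2_{\rm loc}(G)$, or that they are bounded below by a common constant. Then a subsequence of $z_j$ converges weakly-$*$ in $L^\infty(G)$ to a field $z$ with $z\in\partial\sigma(\nabla\psi)$ a.e.
\end{lemma}

\begin{proof}
The $z_j$ are uniformly bounded, so we may assume that $z_j\to z$ weakly-$*$. In both cases the $\divo z_j$ are measures with locally uniformly bounded mass. For $0\le\eta\in C_c^\infty(G)$, integration by parts therefore gives $\int\eta\, z_j\cdot\nabla(\psi_j-\psi)\to0$. By the weak lower semicontinuity of $\int\eta\,\sigma(\nabla\,\cdot)$, we can pass to the limit in
\[
\int\eta\,\sigma_j(q)\ge\int\eta\,\bigl[\sigma_j(\nabla\psi_j)+z_j\cdot(q-\nabla\psi_j)\bigr].
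\]
This yields $\sigma(q)\ge\sigma(\nabla\psi)+z\cdot(q-\nabla\psi)$ a.e., for all $q$ in a countable dense set.
\end{proof}

\subsection{The resolvent problem}
The next two lemmas are versions of standard facts about resolvents of monotone operators. We include direct proofs.

\begin{lemma}\label{le:res}
Let $\psi$ be Lipschitz on $\R^k$ and let $B$ be a ball. For every $a>0$ there are a Lipschitz function $\psi_a$ on $B$ and a field $z_a\in CH(\psi_a;B)$ such that
\[
\psi_a-a\divo z_a=\psi\qquad\text{in }B.
\]
The $\psi_a$ are uniformly Lipschitz and converge uniformly to $\psi$ as $a\to0$.
\end{lemma}

\begin{proof}
Change $\psi$ outside $B$ so that it is a Lipschitz function on a large flat torus, with Lipschitz constant $L$. Let $\sigma_j(q)$ be the sum of $|q|^2/j$ and the mollification of $\sigma$ at scale $1/j$. The functional $\int a\sigma_j(\nabla\phi)+\frac12(\phi-\psi)^2$ has a minimizer $\phi_j$ in $H^1$ of the torus, which is a weak solution of
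\[
\phi_j-a\divo\nabla\sigma_j(\nabla\phi_j)=\psi.
\]
Subtract this equation from its translate by a vector $e$, and test with $w:=(\phi_j(\cdot+e)-\phi_j-L|e|)_+$. The monotonicity of $\nabla\sigma_j$ gives $\int w^2\le0$, so $\phi_j$ is $L$-Lipschitz. Comparing its energy with that of $\psi$, we get $\|\phi_j-\psi\|_{L^2}^2\le Ca$ with $C$ independent of $j$ and $a$.

A subsequence of $\phi_j$ converges uniformly to a function $\psi_a$, and Lemma~\ref{le:closed} provides $z_a$. Finally, $\psi_a-\psi$ is $2L$-Lipschitz and tends to zero in $L^2$, hence uniformly.
\end{proof}

\begin{lemma}\label{le:lambda}
If $\psi$ in Lemma~\ref{le:res} is admissible and its facet $A$ lies in $B$, then $h_a:=\divo z_a$ converges to $\Lambda[\psi]$ weakly in $L^2(A)$ as $a\to0$.
\end{lemma}

\begin{proof}
Let $G$ and $z$ be as in Definition~\ref{def:adm}, and write $h:=\divo z$. Take an open set $G'$ with $A\subset G'\Subset G\cap B$, and $0<\delta<\min_{\partial G'}|\psi|$ such that $\{|\psi|=\delta\}$ is a null set. Put
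\[
\Omega:=G'\cap\{|\psi|<\delta\},\qquad\theta(s):=\max(-\delta,\min(s,\delta)).
\]
For small $a$, the function $\theta(\psi_a)-\theta(\psi)$ vanishes near $\partial G'$. It equals $a\chi_ah_a$, where $\chi_a:=\int_0^1\theta'(\psi+s(\psi_a-\psi))\,ds\in[0,1]$. Note that $\chi_a\to\mathbf 1_\Omega$ a.e.\ in $G'$, and that $\chi_a=1$ on any given compact subset of $\Omega$ when $a$ is small. By \eqref{relabel} and the monotonicity of $\partial\sigma$,
\[
a\int_{G'}\chi_ah_a(h_a-h)=-\int_{G'}\nabla\bigl(\theta(\psi_a)-\theta(\psi)\bigr)\cdot(z_a-z)\le0.
\]
Hence $\int_{G'}\chi_ah_a^2\le\int_{G'}\chi_ah^2\to\int_\Omega h^2$. By Lemma~\ref{le:closed}, every sequence $a\to0$ has a subsequence along which $h_a$ converges weakly in $L^2_{\rm loc}(\Omega)$ to $\tilde h=\divo\tilde z$, where $\tilde z\in CH(\psi;\Omega)$ and $\int_\Omega\tilde h^2\le\int_\Omega h^2$.

We now patch the two fields along level sets of $\psi$, as in \cite[Section~2.3]{GP16}. For $\beta\in C^1_c(-\delta,\delta)$, the function $\mathbf 1_\Omega\beta(\psi)$ is Lipschitz with compact support in $\Omega$. Since $\tilde z\cdot\nabla\psi=\sigma(\nabla\psi)=z\cdot\nabla\psi$ on $\Omega$, we have
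\[
\divo\bigl(\mathbf 1_\Omega\beta(\psi)(\tilde z-z)\bigr)=\mathbf 1_\Omega\beta(\psi)(\tilde h-h)\qquad\text{in }G.
\]
Letting $\beta\to1$ boundedly, we see that $z+\mathbf 1_\Omega(\tilde z-z)$ belongs to $CH(\psi;G)$, with divergence $\tilde h$ on $\Omega$ and $h$ elsewhere. The norm of this divergence is at most that of $h$. The minimal divergence is unique, so $\tilde h=h$ on $\Omega$. As $A$ is a compact subset of $\Omega$, the lemma follows.
\end{proof}

\section{Viscosity solutions}\label{sec:visc}

Let $W$ be crystalline. Given $p\in\R^n$, let $Z=Z_p$ be the linear subspace parallel to the affine hull of $\partial W(p)$, and let $k:=\dim Z$. We write $x=x'+x''$ with $x'\in Z$ and $x''\in Z^\perp$, and identify $Z$ with $\R^k$. Since $\xi\cdot p=W(p)$ for all $\xi\in\partial W(p)$, we have $p\perp Z$. In particular, $k=n$ only for $p=0$, and $k=n$ does hold there because $W$ is positive. Moreover,
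\begin{equation}\label{near}
\partial W(q)\subset\partial W(p)\qquad\text{for all $q$ near $p$},
\end{equation}
because only the linear pieces of $W$ that are active at $p$ can be active at $q$.

The \emph{sliced density} is $\SW_p(q):=\max_{\xi\in\partial W(p)}\xi\cdot q$ for $q\in Z$. Thus $\partial\SW_p(0)$ is the projection of $\partial W(p)$ onto $Z$. When $\sigma=\SW_p$ in Definition~\ref{def:adm}, we speak of \emph{$p$-admissible} functions and write $\Lambda_p$ for $\Lambda$. If the values $F(p,\pm\infty)$ occur, they are understood as monotone limits.

\begin{definition}[{\cite[Section~5]{GP16}}]\label{def:visc}
An upper semicontinuous function $u$ is a \emph{viscosity subsolution} of \eqref{P} if it passes the following tests at every point $(\hat x,\hat t)$ with $\hat t>0$.
\begin{enumerate}
\item[(i)] \emph{Faceted test.} Let $p$ satisfy $0<k<n$, and let
\[
\varphi(x,t)=\psi(x'-\hat x')+b(x''-\hat x'')+p\cdot x+g(t).
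\]
Here $\psi$ is $p$-admissible with $0$ in the interior of its facet $A$, $b\in C^2(Z^\perp)$ satisfies $b(0)=0$ and $\nabla b(0)=0$, and $g\in C^1(\R)$. Suppose that, for some $\rho>0$,
\begin{equation}\label{position}
u(x+w,t)-\varphi(x,t)\le u(\hat x,\hat t)-\varphi(\hat x,\hat t)
\end{equation}
whenever $w\in Z$ and each of $|w|$, $\dist(x'-\hat x',A)$, $|x''-\hat x''|$, $|t-\hat t|$ is at most $\rho$. Then there is a ball $B_\delta(0)\subset A$ such that
\[
g'(\hat t)+F\Bigl(p,\essinf_{B_\delta(0)}\Lambda_p[\psi]\Bigr)\le0.
\]
\item[(ii)] \emph{Off-facet test.} If $\varphi\in C^1$, $u-\varphi$ has a local maximum at $(\hat x,\hat t)$, and $k=0$ for $p=\nabla\varphi(\hat x,\hat t)$, then $\varphi_t(\hat x,\hat t)+F(p,0)\le0$.
\item[(iii)] \emph{Zero gradient test.} If $g\in C^1(\R)$ and $u(x,t)-g(t)$ has a local maximum at $(\hat x,\hat t)$, then $g'(\hat t)\le0$.
\end{enumerate}
A lower semicontinuous function is a \emph{supersolution} if the same holds with minima, $\esssup$ and the opposite inequalities. A \emph{solution} is both a subsolution and a supersolution.
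\end{definition}

A function $v$ is a supersolution exactly when $-v$ is a subsolution for the data $\gamma(-p)$ and $-f(-\nu,-\lambda)$, which satisfy the same hypotheses as $\gamma$ and $f$. This is the symmetry invoked below.

\section{Comparison principle}\label{sec:comp}

\begin{theorem}[Comparison principle]\label{th:comp}
Let $W$ be crystalline, and let $u$ and $-v$ be real-valued and upper semicontinuous on $\R^n\times[0,T]$. Suppose that $u$ is a subsolution and $v$ is a supersolution of \eqref{P} in $\R^n\times(0,T)$, and that $u=c_u$ and $v=c_v$ outside $K\times[0,T]$, where $K$ is compact and $c_u\le c_v$ are constants. If $u(\cdot,0)\le v(\cdot,0)$, then $u\le v$ on $\R^n\times[0,T)$.
\end{theorem}

\subsection{A common faceted test function}
Two functions that remain ordered under small shifts can be separated by one admissible function near its facet. Here $\sigma$ is as in Section~\ref{sec:curv}.

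\begin{lemma}\label{le:sep}
Let $\bar u$ and $-\bar v$ be upper semicontinuous on $\R^k$, with $\bar u(0)=\bar v(0)=0$. Suppose that, for some $\ell>0$, we have $\bar u(x)\le\bar v(y)$ whenever $|x-y|\le\ell$, and that one of the sets $P:=\{\bar u\ge0\}$, $Q:=\{\bar v\le0\}$ is bounded. Then there is an admissible $\psi$, whose facet $A$ contains a neighborhood of $0$, such that for all small $\rho>0$
\begin{equation}\label{sep}
\bar u(x+w)\le\psi(x)\le\bar v(x+w)\qquad\text{whenever }\dist(x,A)\le\rho,\ |w|\le\rho.
\end{equation}
\end{lemma}

\begin{proof}
By symmetry we may assume that $P$ is bounded. Choose $R$ with $\dist(P,B_R^c)\ge2\ell$ and set
\[
d(x):=\dist(x,Q\cup B_R^c)-\dist(x,P).
\]
Then $d$ is $2$-Lipschitz, $d(0)=0$, and $d\le-2\ell$ outside $B_R$. If $\bar u(x)>0$, then $x\in P$ and $\dist(x,Q)\ge\ell$, so $d(x)\ge\ell$. Likewise, $\bar v(x)<0$ implies $d(x)\le-\ell$. Also $d\ge0$ on $P$ and $d\le0$ on $Q$. Therefore
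\begin{equation}\label{signs}
\bar u\le0\le\bar v\ \text{ on }\{|d|<\ell\},\qquad\bar u<0\ \text{ on }\{d<0\},\qquad\bar v>0\ \text{ on }\{d>0\}.
\end{equation}

Lemma~\ref{le:res} gives a Lipschitz function $d_a$ on $B_{R+1}$ with $|d_a-d|<\ell/4$ and $CH(d_a;B_{R+1})\ne\emptyset$. Let $\theta$ be nondecreasing and piecewise linear, with zero set $[-\ell/2,\ell/2]$, and constant on $(-\infty,-\ell]$. The function $\psi:=\theta(d_a)$ is a negative constant outside $B_R$, and we extend it by this constant to $\R^k$. It vanishes near $0$, and it is admissible by \eqref{relabel}.

Let $\rho<\ell/16$, and let $x$ and $w$ be as in \eqref{sep}. Since $|d|<3\ell/4$ on $A$, we have $|d(x+w)|<\ell$, and so $\bar u(x+w)\le0$ by \eqref{signs}. This proves the first inequality in \eqref{sep} when $\psi(x)\ge0$. If $\psi(x)<0$, then $d(x)<-\ell/4$, and $x+w$ lies in the compact set $\{-\ell\le d\le-\ell/8\}$. On that set $\bar u$ has a negative maximum, while $|\psi(x)|\le\rho\|\nabla\psi\|_\infty$. So the first inequality holds once $\rho$ is small. The second is proved in the same way, using $\{\ell/8\le d\le\ell\}$.
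\end{proof}

\subsection{Flatness at a contact point}
Suppose that Theorem~\ref{th:comp} fails, and fix $\mu>0$ so small that $m_0:=\sup\bigl(u-v-\frac{2\mu}{T-t}\bigr)>0$. For $\e>0$ and $\zeta\in\R^n$ define, on $(\R^n\times[0,T))^2$,
\begin{gather*}
\Phi_\zeta(x,t,y,s):=u(x,t)-v(y,s)-\frac{|x-y-\zeta|^2}{2\e}-S(t,s),\\
S(t,s):=\frac{(t-s)^2}{2\e}+\frac\mu{T-t}+\frac\mu{T-s},
\end{gather*}
and let $M(\zeta):=\sup\Phi_\zeta$. If $|\zeta|<\e<m_0$, then $M(\zeta)>m_0/2$. On the set $\{\Phi_\zeta\ge m_0/2\}$, one of $x,y$ lies in $K$, the times stay away from $T$, and $|x-y|+|t-s|=O(\sqrt\e)$. This set is therefore compact. For small $\e$ it contains no point with $t=0$ or $s=0$, since otherwise semicontinuity would contradict the order of the initial data. We fix such an $\e$. Then for $|\zeta|<\e$ the value $M(\zeta)$ is attained, and only at positive times.

The function $M(\zeta)+|\zeta|^2/(2\e)$ is a supremum of affine functions, so $M$ is semiconvex. Among the points of $B_\e(0)$ where $M$ is differentiable, choose $\zeta_0$ with the least value of $\dim\partial W(\nabla M(\zeta_0))$. Set $p:=\nabla M(\zeta_0)$, and let $Z=Z_p$ and $k=\dim Z$.

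If $M$ is differentiable at a point $\zeta$ near $\zeta_0$, then $q:=\nabla M(\zeta)$ is near $p$. Thus $Z_q\subset Z$ by \eqref{near}, and $Z_q=Z$ by the choice of $\zeta_0$. Since $q\perp Z_q$, we have $\nabla M\perp Z$ almost everywhere near $\zeta_0$. As $M$ is locally Lipschitz, there is $\ell>0$ such that
\begin{equation}\label{flat}
M(\zeta_0+w)=M(\zeta_0)\qquad\text{for }w\in Z,\ |w|\le\ell.
\end{equation}

Let $(\hat x,\hat t,\hat y,\hat s)$ maximize $\Phi_{\zeta_0}$. The function $\zeta\mapsto\Phi_\zeta(\hat x,\hat t,\hat y,\hat s)$ touches $M$ from below at $\zeta_0$, so $\hat x-\hat y-\zeta_0=\e p$. By Taylor's formula, there are quadratic polynomials $g_1,g_2$ with $g_1(\hat t)=g_2(\hat s)=0$ such that $S(t,s)-S(\hat t,\hat s)\le g_1(t)-g_2(s)$ near $(\hat t,\hat s)$ and
\begin{equation}\label{gap}
g_1'(\hat t)-g_2'(\hat s)=(S_t+S_s)(\hat t,\hat s)>0.
\end{equation}
For $|x'-y'|\le\ell$, \eqref{flat} gives $\Phi_{\zeta_0+x'-y'}(\hat x+x,t,\hat y+y,s)\le\Phi_{\zeta_0}(\hat x,\hat t,\hat y,\hat s)$. The spatial penalty on the left is $|\e p+x''-y''|^2/(2\e)$. Expanding it and using $p\perp Z$, we obtain, for $(t,s)$ near $(\hat t,\hat s)$,
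\begin{multline}\label{split}
u(\hat x+x,t)-u(\hat x,\hat t)-p\cdot x''-\frac{|x''|^2}\e-g_1(t)\\
\le v(\hat y+y,s)-v(\hat y,\hat s)-p\cdot y''+\frac{|y''|^2}\e-g_2(s).
\end{multline}

\subsection{Completion of the proof of Theorem~\ref{th:comp}}
For a small $r>0$, let $\bar u(x')$ be the maximum of the left-hand side of \eqref{split} over $|x''|\le r$, $|t-\hat t|\le r$. Let $\bar v(y')$ be the minimum of the right-hand side over $|y''|\le r$, $|s-\hat s|\le r$. Then $\bar u$ and $-\bar v$ are upper semicontinuous on $Z$, and $\bar u(x')\le\bar v(y')$ for $|x'-y'|\le\ell$. Since $\bar u(0)\ge0\ge\bar v(0)$, both values are zero. We claim that, for some $c\in\R$,
\begin{equation}\label{contra}
g_1'(\hat t)+F(p,c)\le0\le g_2'(\hat s)+F(p,c).
\end{equation}
This contradicts \eqref{gap} and proves the theorem.

If $k=0$, the equalities $\bar u(0)=\bar v(0)=0$ allow us to apply test (ii), which gives \eqref{contra} with $c=0$. If $k=n$, then $p=0$ and $\bar u\le0\le\bar v$ on $B_\ell(0)$, so test (iii) gives \eqref{contra}.

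Let $0<k<n$. We have $u(\hat x,\hat t)>v(\hat y,\hat s)$ and $c_u\le c_v$, so $u(\hat x,\hat t)>c_u$ or $v(\hat y,\hat s)<c_v$. If $r$ is small, then outside a ball $\bar u$ is a negative constant in the first case, and $\bar v$ is a positive constant in the second. Lemma~\ref{le:sep} therefore applies with $\sigma=\SW_p$. Let $\psi$ be the function it provides, and take $\rho\le r$. Then \eqref{sep} says that
\begin{align*}
&\psi(x'-\hat x')+|x''-\hat x''|^2/\e+p\cdot x+g_1(t),\\
&\psi(y'-\hat y')-|y''-\hat y''|^2/\e+p\cdot y+g_2(s)
\end{align*}
satisfy the hypothesis of test (i) for $u$ at $(\hat x,\hat t)$ and for $v$ at $(\hat y,\hat s)$, respectively. The two conclusions involve the essential infimum and the essential supremum of the same function $\Lambda_p[\psi]$ over two concentric balls. By the monotonicity of $F$, \eqref{contra} holds with $c$ equal to the mean of $\Lambda_p[\psi]$ over the smaller ball. \qed

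\section{Stability}\label{sec:stab}

In this section $W_m$ and $u_{0,m}$ are as in Theorem~\ref{th:conv}.

\subsection{Flows with smooth anisotropies}\label{sec:smooth}
The operator $F(p,\tr(\nabla^2W_m(p)X))$ is continuous for $p\ne0$, degenerate elliptic and geometric, and its absolute value is at most $C_m(|p|+|X|)$. The classical theory \cite{CGG,G06} therefore gives the following, for viscosity solutions in the usual sense that are constant at infinity. There is a unique global continuous solution $u_m$ with initial data $u_{0,m}$. A subsolution and a supersolution that are ordered initially remain ordered. If $\theta$ is continuous and nondecreasing, then $\theta\circ u_m$ is also a solution.

The usual Wulff shape barrier (compare \cite{CMNP19b,GP20}) gives an estimate that is uniform in $m$.

\begin{lemma}\label{le:barrier}
For every $r>0$ there is $\tau>0$ such that, for all $m$, $x$, $t\ge0$ and $0\le s\le\tau$,
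\begin{equation}\label{speed}
\min_{|y-x|\le r}u_m(y,t)\le u_m(x,t+s)\le\max_{|y-x|\le r}u_m(y,t).
\end{equation}
\end{lemma}

\begin{proof}
By symmetry it is enough to prove the upper bound, and we may take $x=0$ and $t=0$. Choose $\varrho>0$ such that $K_m:=\varrho\,\partial W_m(0)\subset B_{r/2}$ for all $m$, and let $d:=\dist(\cdot,K_m)$. Outside $K_m$, the nearest point projection onto $K_m$ equals $\varrho\nabla W_m(\nabla d)$. Hence $\nabla(d^2/2)$ inverts the $C^1$ map $q\mapsto q+\varrho\nabla W_m(q)$, whose Jacobian matrix is positive definite, and so $d$ is $C^2$ outside $K_m$. The projection is $1$-Lipschitz, which gives $|\divo\nabla W_m(\nabla d)|\le n/\varrho$.

Let $C>0$ bound $|f|$ on $S^{n-1}\times[-n/\varrho,n/\varrho]$, and put $\tau:=r/(8C)$. Let $\theta$ be smooth and nondecreasing, equal to $\max_{|y|\le r}u_m(y,0)$ on $(-\infty,r/4]$ and to $\sup u_m$ on $[r/2,\infty)$. For $0\le s\le\tau$, the function $\theta(d(y)+Cs)$ is $C^2$ and is a supersolution. Indeed, where $\theta'>0$ the left-hand side of the equation is
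\[
\theta'\,\bigl[C-f(-\nabla d,\divo\nabla W_m(\nabla d))\bigr]\ge0,
\]
and where $\theta'=0$ all first and second derivatives vanish. This supersolution lies above $u_m$ at $s=0$. Since $d(0)=0$, comparison gives the upper bound.
\end{proof}

By comparison with constants and translates, the $u_m$ are uniformly bounded and inherit a common spatial modulus of continuity from the $u_{0,m}$. By \eqref{speed} they are equicontinuous in time, and on bounded time intervals they are constant outside a common ball. Hence every subsequence has a further subsequence that converges uniformly on each $\R^n\times[0,T]$. Any such limit $u$ is constant at infinity, has initial data $u_0$, and satisfies \eqref{speed}.

\subsection{Passage to the limit}

\begin{theorem}[Stability]\label{th:stab}
Every such limit $u$ is a viscosity solution of \eqref{P}.
\end{theorem}

\begin{proof}
By symmetry it suffices to show that $u$ is a subsolution. In test (iii), \eqref{speed} gives, for small $r$ and then for all small $s>0$,
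\[
u(\hat x,\hat t)\le\max_{|y-\hat x|\le r}u(y,\hat t-s)\le u(\hat x,\hat t)+g(\hat t-s)-g(\hat t).
\]
Hence $g'(\hat t)\le0$.

In test (ii) we may assume that $\varphi$ is smooth. Indeed, we can make the maximum strict and approximate $\varphi$ in $C^1$, and the set of gradients with $k=0$ is open by \eqref{near}. Taylor's formula then gives \eqref{position} with $Z=A=\{0\}$, $\psi=0$, and quadratic $b$ and $g$. We therefore treat (ii) as the case $k=0$ of (i), with $\Lambda_p[\psi]=0$.

So assume \eqref{position} with $k<n$, and hence $p\ne0$. We normalize so that $\hat x=0$ and $u(0,\hat t)=g(\hat t)=0$. After decreasing $\rho$, we may assume that $\rho<\hat t$ and that $D:=\{x\in Z:|x|\le\rho/2\}$ lies in $A$. It suffices to prove, for every $c\in\R$, that
\begin{equation}\label{goal}
g'(\hat t)+F(p,c)>0\quad\Longrightarrow\quad\Lambda_p[\psi]\ge c\ \text{ a.e. on }D.
\end{equation}
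Indeed, \eqref{goal} gives $g'(\hat t)+F(p,c)\le0$ for all $c>\essinf_D\Lambda_p[\psi]$, and $F$ is continuous. We fix $c$ satisfying the hypothesis of \eqref{goal}.

\medskip
\noindent\emph{Step 1: a sup-convolution.}
Let $O:=\{x'\in Z:\dist(x',A)\le\rho\}$, let $I:=[\hat t-\rho,\hat t+\rho]$, and let $d:=\dist(\cdot,D)$ on $\R^n$. For a large constant $C$,
\begin{equation}\label{global}
u(y,t)\le\psi(x')+p\cdot y+C\,d(y-x')^2+g(t)\qquad\text{for }x'\in O,\ y\in\R^n,\ t\in I.
\end{equation}
When $d(y-x')\le\rho/2$, this follows from \eqref{position} at the point $x'+y''$ with $w=y'-x'$, since $b(y'')\le C|y''|^2\le C\,d(y-x')^2$. Otherwise it holds because $u$ and $O$ are bounded.

Put $\tilde g(t):=g(t)+(t-\hat t)^2$ and $\tilde\psi:=\psi+|\psi|/2$. By \eqref{relabel}, $\tilde\psi$ is $p$-admissible and $\Lambda_p[\tilde\psi]=\Lambda_p[\psi]$. Define
\begin{align*}
J(x,y,t)&:=u(y,t)-\tilde g(t)+p\cdot(x-y)-3C\,d(y-x)^2,\\
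U(x)&:=\max_{y\in\R^n,\,t\in I}J(x,y,t),\\
\Psi(x)&:=\tilde\psi(x')+p\cdot x+3C|x''|^2.
\end{align*}
Since $d(y-x')^2\le2d(y-x)^2+2|x''|^2$, inequality \eqref{global} gives
\begin{equation}\label{strict}
\Psi(x)-J(x,y,t)\ge\tfrac12|\psi(x')|+C|x''|^2+C\,d(y-x)^2+(t-\hat t)^2\qquad\text{if }x'\in O.
\end{equation}
Thus $U\le\Psi$ where $x'\in O$. Taking $(y,t)=(0,\hat t)$ shows that $U=\Psi=0$ on $D$. For a small $\beta>0$, to be fixed in Step~2, set
\[
G:=\{x:\dist(x',A)<\rho,\ \Psi(x)-U(x)<2\beta\},\qquad N:=\{x\in G:\Psi(x)-U(x)\le\beta\}.
\]
By \eqref{strict}, if $\beta$ is small then $N$ is a compact subset of the bounded open set $G$. Moreover, $D\subset N$.

\medskip
\noindent\emph{Step 2: an inequality in divergence form.}
We claim that there is a field $z$ on $G$ with
\begin{equation}\label{field}
z\in\partial W(\nabla U)\subset\partial W(p)\ \text{ a.e.},\qquad\divo z\ge c\ \text{ in the sense of distributions}.
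\end{equation}
Choose a closed ball $\mathcal B\not\ni0$ centered at $p$, and an open interval $I'\subset I$ containing $\hat t$, such that
\begin{equation}\label{frozen}
\partial W(q)\subset\partial W(p)\quad\text{and}\quad\tilde g'(t)+F(q,c)>0\qquad\text{for }q\in\mathcal B,\ t\in I'.
\end{equation}
Define $J_m$ and $U_m$ as above, with $u_m$ in place of $u$. Then $U_m\to U$ uniformly. The function $U_m+3C|x|^2$ is convex, because $d^2-|\cdot|^2$ is concave.

Let $x\in G$, and let $(y,t)$ maximize $J_m(x,\cdot,\cdot)$. By \eqref{strict},
\[
C\,d(y-x)^2+(t-\hat t)^2\le2\beta+2\sup_{\R^n\times I}|u_m-u|.
\]
We can therefore fix $\beta$ so small that, for all large $m$ and all such $x,y,t$,
\[
t\in I'\qquad\text{and}\qquad q:=\nabla_xJ_m(x,y,t)=p+3C\,\nabla(d^2)(y-x)\in\mathcal B.
\]
Suppose that $U_m$ has a second order expansion at $x$. Then $\nabla U_m(x)=q$, since $J_m(\cdot,y,t)$ touches $U_m$ from below at $x$. The inequality $J_m(x+e,y+e,s)\le U_m(x+e)$ is an equality at $(e,s)=(0,t)$. It shows that $(\tilde g'(t),q,\nabla^2U_m(x))$ belongs to the parabolic superjet of $u_m$ at $(y,t)$. Hence
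\[
\tilde g'(t)+F\bigl(q,\tr(\nabla^2W_m(q)\nabla^2U_m(x))\bigr)\le0.
\]
By \eqref{frozen} and the monotonicity of $F$, we conclude that
\[
\nabla U_m\in\mathcal B\qquad\text{and}\qquad\tr\bigl(\nabla^2W_m(\nabla U_m)\nabla^2U_m\bigr)>c\qquad\text{a.e. in }G.
\]

On compact subsets of $G$, the mollifications $U_m^\e$ have gradients in $\mathcal B$ and Hessians bounded below by $-6C$ times the identity. So for fixed $m$ the functions $\divo\nabla W_m(\nabla U_m^\e)$ are uniformly bounded below there. They converge almost everywhere to the above trace as $\e\to0$. Fatou's lemma gives $\divo\nabla W_m(\nabla U_m)\ge c$ in the sense of distributions. Now let $m\to\infty$ and apply Lemma~\ref{le:closed}. Since $\nabla U\in\mathcal B$ a.e., we obtain \eqref{field}.

\medskip
\noindent\emph{Step 3: integration by parts.}
Apply Lemma~\ref{le:res} with $\sigma=\SW_p$ to $\tilde\psi$, on a ball of $Z$ containing $O$. This gives $\psi_a$, $z_a$ and $h_a=\divo z_a=(\psi_a-\tilde\psi)/a$. If $k=0$, take all three to be zero. We regard them as functions on $G$ that are independent of $x''$. All elements of $\partial W(p)$ have the same component $\xi''$ in $Z^\perp$, so the field $\bar z_a:=z_a+\xi''$ takes values in $\partial W(p)$. Its divergence is $h_a$. Consider the Lipschitz function
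\[
\eta:=\bigl(U-\Psi+a(c-h_a)\bigr)_+\qquad\text{on }G.
\]
Where $\eta>0$, we have $a(c-h_a)>\Psi-U\ge0$. Since $a(c-h_a)\to0$ uniformly, $\eta$ is supported in $N$ for small $a$.

Almost everywhere on $\{\eta>0\}$, the vector $\nabla\eta$ differs from $\nabla U-\nabla\psi_a$ by an element of $Z^\perp$, whereas $z-\bar z_a\in Z$. On this set, therefore,
\[
(z-\bar z_a)\cdot\nabla\eta=\bigl[W(\nabla U)-\bar z_a\cdot\nabla U\bigr]+\bigl[\SW_p(\nabla\psi_a)-z\cdot\nabla\psi_a\bigr]\ge0,
\]
because $z$ and $\bar z_a$ both lie in $\partial W(p)\subset\partial W(0)$. With \eqref{field}, this yields
\[
\int_G\eta\,(c-h_a)\le-\int_G(z-\bar z_a)\cdot\nabla\eta\le0.
\]
The integrand on the left is positive wherever $\eta>0$, so $\eta\equiv0$. On $D$, where $U=\Psi$, this means that $h_a\ge c$. If $k=0$, this is already \eqref{goal}. If $k>0$, we let $a\to0$, and Lemma~\ref{le:lambda} gives \eqref{goal}.
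\end{proof}

\section{Well-posedness}\label{sec:wp}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:conv}]
Write $W(p)=\max_i\xi_i\cdot p$. The functions $W_m(p):=\bigl(\sum_i(\xi_i\cdot p)_+^m\bigr)^{1/m}$, $m\ge3$, are smooth anisotropies converging to $W$. With $u_{0,m}=u_0$, Theorem~\ref{th:stab} provides a solution $u$, which is unique by Theorem~\ref{th:comp}. For any $W_m$ and $u_{0,m}$ as in Theorem~\ref{th:conv}, every subsequence of $u_m$ has a further subsequence converging to a solution with initial data $u_0$, and hence to $u$. This proves Theorem~\ref{th:conv}.

It remains to show that the flow does not depend on the level set function. If $\theta$ is continuous and nondecreasing, then $\theta\circ u_m$ solves the smooth equation. By Theorem~\ref{th:conv}, $\theta\circ u$ is therefore the solution with initial data $\theta\circ u_0$. Let $u_0$ and $\tilde u_0$ be two level set functions of $D_0$, with solutions $u$ and $\tilde u$, and let $\delta>0$. The data have the same sign everywhere and are negative constants outside a ball. By compactness, there is $C>0$ such that
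\[
\max(u_0-\delta,0)\le C\max(\tilde u_0,0),\qquad\min(u_0+\delta,0)\ge C\min(\tilde u_0,0).
\]
By Theorem~\ref{th:comp}, the same inequalities hold for $u$ and $\tilde u$ at all times. Thus $u>\delta$ implies $\tilde u>0$, and $u<-\delta$ implies $\tilde u<0$. Letting $\delta\to0$ and exchanging the roles of $u$ and $\tilde u$, we find that they have the same sign everywhere. Hence they define the same sets $\Gamma_t$ and $D_t$.
\end{proof}

\end{document}
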